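\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Lc}{\mathbb L\langle1\rangle}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sst}{\mathcal S^{\mathrm{st}}_A}
\newcommand{\San}{\mathcal S^{\mathrm{an}}_A}
\newcommand{\Salg}{\mathbb S_A}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
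\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The analytic surgery sequence and $L^2$-homology equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the Higson--Roe map from surgery to analysis. For a
manifold $V$ of odd dimension at least $7$, the analytic structure group
classifies the $L^2$-homology equivalences $M\to V$, up to $L^2$-homology
cobordism after taking the product with a circle. This holds for every
fundamental group, away from the prime $2$ and up to the usual top-degree
term. It follows that, away from $2$, the Baum--Connes conjecture for an
aspherical manifold is equivalent to an $L^2$-version of Borel rigidity.

We also show that the circle is needed. Signatures with coefficients in
indefinite flat bundles distinguish infinitely many $L^2$-homology
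equivalences with the same rho class, already over hyperbolic manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a closed connected oriented topological manifold of dimension $n$.
Let $\Gamma$ be a quotient of $\pi=\pi_1(V)$, for instance $\pi$ itself, and
let $A$ be the reduced or the maximal real $C^*$-algebra of $\Gamma$. The
manifolds homotopy equivalent to $V$ are described by the surgery exact
sequence \cite{Wall,KS}
\begin{equation}\label{eq:wall}
\cN(V\times I,\pa)\to L_{n+1}(\ZZ\pi)\to\cS(V)\to\cN(V)\to L_n(\ZZ\pi).
\end{equation}
Index theory provides a second sequence, the analytic surgery sequence
\begin{equation}\label{eq:HR}
KO_{n+1}(V)\to KO_{n+1}(A)\to\San(V)\to KO_n(V)\to KO_n(A).
\end{equation}
We use its real, homotopy theoretic form: $\San(V)$ is $\pi_n$ of the homotopy
fibre of the assembly map $V_+\wedge KO\to KO(A)$. Higson and Roe work with the
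complex group $K_{n+1}(D^*(\widetilde V)^\Gamma)$; see \cite{HP} for the
comparison of the two descriptions of assembly.

Higson and Roe \cite{HR} mapped the smooth surgery sequence to the analytic
one after inverting $2$. The middle map is the higher rho invariant. Piazza
and Schick \cite{PS} constructed such a map directly from the signature
operator. Zenobi \cite{Zenobi} extended it to topological manifolds, and
Weinberger, Xie and Yu \cite{WXY} proved additivity. Land and Nikolaus
\cite{LN} compared the assembly maps at the level of spectra.

These results go from topology to analysis. They do not say what two
manifolds with the same rho invariant have in common, or what a general
element of $\San(V)$ means topologically. The geometric model of Deeley and
Goffeng \cite{DG} describes the analytic group by cycles that carry bundles of
$C^*$-modules. Isomorphism conjectures cannot supply a general answer either.
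Maximal assembly is not surjective for infinite torsion-free Kazhdan groups,
and counterexamples for reduced assembly have recently appeared
\cite{OA1,OA2}.

\emph{Our goal is to find, for every group, the classification problem for
manifolds which the analytic sequence solves.}

Call a map $f\colon M\to V$ an \emph{$A$-equivalence} if it induces an
isomorphism on homology with coefficients in $A$. For the reduced algebra this
means an isomorphism on unreduced $\ell^2$-homology of the $\Gamma$-coverings.
For the maximal algebra it means an isomorphism for all unitary
representations of $\Gamma$. Let $\cS_A(V)$ be the set of degree one normal
maps to $V$ which are $A$-equivalences, modulo normal cobordisms which are
$A$-equivalences. In its quotient $\Sst(V)$ we identify two maps if they
become equivalent in this sense after taking the product with $S^1$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
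Let $n\ge7$ be odd. Then $\Sst(V)$ is an abelian group, and the rho class
gives an exact sequence
\[
0\to\Sst(V)\hf\xrightarrow{\ \rho_A\ }\San(V)\hf\xrightarrow{\ \deg\ }\ZZ\hf .
\]
\end{theorem}

The map $\deg$ is the component of $KO_n(V)\hf$ in $H_n(V;\ZZ\hf)$. It appears
because our maps have degree one, and it vanishes on the image of
\eqref{eq:wall} for the same reason. Thus, away from $2$, the rho class is a
complete invariant, and it takes every value allowed by the degree. In
particular, a homotopy equivalence has rho class zero exactly when, for some
$c$, its $2^c$-fold multiple is trivial in $\Sst(V)$.

The Baum--Connes conjecture is often described as an analytic analogue of the
Borel conjecture. Theorem \ref{thm:A} turns the analogy into an equivalence.

\begin{theorem}[Theorem \ref{thm:borel}]\label{thm:B}
Let $V$ be aspherical and $\Gamma=\pi_1(V)$. Let $j\ge4$ be such that
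$n+j\ge 7$ is odd. Then the assembly map for $A$ is an isomorphism after
inverting $2$ if and only if the stable structure group of $V\times T^j$, for
the same type of completion, is a $2$-primary torsion group.
\end{theorem}

One might expect the circle to be an artefact of the proof. Our third result
shows that it is not.

\begin{theorem}[Theorem \ref{thm:unstable}]\label{thm:C}
Let $n\ge7$ and $n\equiv3\pmod4$. Let $\Gamma$ be a non-abelian free group,
the fundamental group of a closed real hyperbolic manifold, or $SL_m(\ZZ)$
with $m\geq2$. Then every fibre of $\cS_A(V)\to\Sst(V)$ is infinite.
\end{theorem}

The invariants which separate the points of a fibre are $L^2$-signatures
twisted by flat bundles with an indefinite Hermitian form. They do not factor
through the $K$-theory of $A$.

Our framework is the homology surgery of Cappell and Shaneson \cite{CS} and
Vogel \cite{Vogel}. Theorem \ref{thm:surgery} is modelled on the
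odd-dimensional theory of \cite{CS}. The map $\ZZ\Gamma\to A$ is in general
not locally epic in their sense, so we give a direct proof. It rests on
rational approximation of invertible matrices, a device used by Farber and
Weinberger \cite{FW} and by Higson, Roe and Schick \cite{HRS} to construct
$L^2$-acyclic spaces. Signatures twisted by indefinite bundles go back to
Lusztig \cite{Lusztig}, and related signatures occur in Sheiham's work on
boundary links \cite{Sheiham}.

\begin{remark}
We define $\rho_A$ through quadratic kernels and the equivalence of \cite{LN}.
We do not prove that it equals the operator theoretic class of \cite{PS}.
Remark \ref{rem:kernel} shows that its kernel on $\cS(V)$ does not depend on
the construction. In even dimensions we prove only an injectivity statement.
We obtain no new case of the Baum--Connes conjecture.
\end{remark}

\section{Structure sets and rho classes with $C^*$-coefficients}

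Manifolds are compact, oriented and topological. We write $L_*(R)$ for the
quadratic $L$-groups of free modules over a ring with involution $R$, and
$\LL(R)$ for the corresponding $4$-periodic spectrum. We put $\LL=\LL(\ZZ)$
and denote its $1$-connective cover by $\Lc$. The completion of
$\RR[\Gamma\times\ZZ]$ of the same type as $A$ is $A'=A\otimes C^*(\ZZ;\RR)$.

\subsection{$A$-equivalences}

Let $\ZZ\Gamma\to R$ be a homomorphism of rings with involution, and let $X$
be a manifold with a map to $B\Gamma$. A map $W\to X$ is an
\emph{$R$-equivalence} if it induces an isomorphism on $H_*(-;R)$. This means
that the finite free $\ZZ\Gamma$-complex $C$ given by its mapping cone becomes
contractible over $R$.

If $C\otimes A$ is contractible, then $C$ is acyclic with coefficients in
every representation of $A$. Conversely, suppose that $C$ is acyclic with
coefficients in a faithful representation of $A$ on a Hilbert space. Then the
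Laplacian $\Delta=\pa\pa^*+\pa^*\pa$ is invertible there, hence over $A$, and
$\pa^*\Delta^{-1}$ is a contraction. This proves the descriptions of
$A$-equivalences given in the introduction.

\begin{definition}
An \emph{$A$-structure} on $V$ is a degree one normal map $f\colon M\to V$,
with $M$ closed and connected, which is an $A$-equivalence. An
\emph{$A$-$h$-cobordism} is a normal cobordism $W\to V\times I$ between
$A$-structures which is itself an $A$-equivalence. The set of
$A$-$h$-cobordism classes is $\cS_A(V)$.

Two $A$-structures $f_0,f_1$ are \emph{stably equivalent} if $f_0\times S^1$
and $f_1\times S^1$ are $A'$-$h$-cobordant. The set of stable equivalence
classes is $\Sst(V)$.
\end{definition}

\subsection{Quadratic kernels}

We use two standard facts from surgery theory.

\begin{itemize}
\item[(F1)] \cite[Part II]{Ran80} A degree one normal map
$f\colon(W,\pa W)\to(X,\pa X)$ of dimension $m$ has a quadratic kernel. This
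is a quadratic Poincar\'e pair over $\ZZ\Gamma$ which computes
$K_*(W;R)=\ker f_*$. If $\pa f$ is an $R$-equivalence, the kernel defines
$\sigma_R(f)\in L_m(R)$. This class is invariant under normal cobordism
relative to the boundary and additive under glueing along $R$-equivalences. It
vanishes if $f$ is an $R$-equivalence. Moreover
$\sigma_{A'}(f\times S^1)=\sigma_A(f)\times S^1$, where
\[
\times S^1\colon L_m(A)\to L_{m+1}(A')
\]
is the product with the symmetric signature of the circle.

\item[(F2)] \cite{Quinn}, \cite[\S\S14--18, Appendix B]{Ran92} The
$\Delta$-set of degree one normal maps to $V\times\Delta^\bullet$ is homotopy
equivalent to $\Omega^{\infty+n}(V_+\wedge\Lc)$. Under this equivalence the
quadratic kernel becomes the assembly map
\[
\alpha_R\colon V_+\wedge\Lc\to\LL(\ZZ\Gamma)\to\LL(R).
\]
In particular $\cN(V)=H_n(V;\Lc)$ and $\cN(V\times I,\pa)=H_{n+1}(V;\Lc)$.
Assembly is natural in the group and commutes with products.
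\end{itemize}

Let $\Salg(V)$ be $\pi_n$ of the homotopy fibre of $\alpha_A$. There is an
exact sequence of abelian groups
\begin{equation}\label{eq:alg}
\cN(V\times I,\pa)\xrightarrow{\alpha_A}L_{n+1}(A)\xrightarrow{\pa}\Salg(V)
\xrightarrow{\eta}\cN(V)\xrightarrow{\alpha_A}L_n(A).
\end{equation}
An $A$-structure $f$ is a point of the space in (F2). Its kernel is
contractible over $A$, so the map to the zero complex is a null-cobordism of
it. The point and the null-cobordism together define
\[
s_A(f)\in\Salg(V),
\]
and $\eta s_A(f)$ is the normal invariant of $f$. For homotopy equivalences,
with $\ZZ\pi$ in place of $A$, this is Ranicki's identification of $\cS(V)$
with an abelian group \cite[\S18]{Ran92}.

\begin{lemma}\label{lem:formal}
Let $f_0,f_1$ be normally cobordant $R$-equivalences to $V$.
\begin{enumerate}
\item As $F$ ranges over the normal cobordisms from $f_0$ to $f_1$, the
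classes $\sigma_R(F)$ fill out one coset of $\alpha_R(H_{n+1}(V;\Lc))$ in
$L_{n+1}(R)$.
\item If $R=A$, then $s_A(f_1)-s_A(f_0)=\pa\sigma_A(F)$ for every such $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A normal cobordism $F$ is a path in the space of (F2). Close up its image
under $\alpha_R$ by the two null-cobordisms. The resulting loop represents
$\sigma_R(F)$. This proves (2), and we fix the sign of $\pa$ accordingly.

Homotopy classes of paths with given ends form a torsor under the fundamental
group. As $\alpha_R$ is an infinite loop map, its image on fundamental groups
is the same at every base point. This proves (1).
\end{proof}

By (2), the map $s_A$ is well defined on $\cS_A(V)$.

\subsection{The rho class}

\begin{theorem}[Land--Nikolaus {\cite[Theorem C and the proof of Theorem D]{LN}}]
\label{thm:LN}
On real $C^*$-algebras, $KO\hf$ and $\LL\hf$ are equivalent as lax symmetric
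monoidal functors to spectra. This equivalence identifies the assembly maps
\[
V_+\wedge KO\hf\to KO(A)\hf\qquad\text{and}\qquad V_+\wedge\LL\hf\to\LL(A)\hf .
\]
\end{theorem}

Land and Nikolaus use projective symmetric $L$-theory. After inverting $2$ it
agrees with our version.

\begin{definition}
The map $\Lc\to\LL$ and Theorem \ref{thm:LN} give a homomorphism
$\Salg(V)\to\San(V)\hf$. The \emph{rho class} $\rho_A(f)$ is the image of
$s_A(f)$. The map $\deg$ is the composition
\[
\San(V)\hf\to KO_n(V)\hf\cong H_n(V;\LL)\hf\to H_n(V;L_0(\ZZ))\hf=\ZZ\hf .
\]
\end{definition}

\begin{lemma}\label{lem:deg}
The sequence $0\to\Salg(V)\hf\to\San(V)\hf\xrightarrow{\deg}\ZZ\hf$ is exact.
\end{lemma}

\begin{proof}
The cofibre $E$ of $\Lc\to\LL$ has homotopy groups only in degrees $\le0$.
Since $V$ has dimension $n$, we get $H_{n+1}(V;E)=0$ and
$H_n(V;E)=H_n(V;L_0(\ZZ))$. The map between the fibres of the two assembly
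maps has cofibre $V_+\wedge E$. Its long exact sequence gives the claim.
\end{proof}

\subsection{Products with a circle}

By the Pimsner--Voiculescu theorem, assembly for $\ZZ$ gives an equivalence
\begin{equation}\label{eq:PV}
KO(A)\wedge S^1_+\simeq KO(A').
\end{equation}
Put
\[
\cT=\ker\bigl(\times S^1\colon L_{n+1}(A)\to L_{n+2}(A')\bigr).
\]

\begin{lemma}\label{lem:T}
Every element of $\cT$ is annihilated by a power of $2$.
\end{lemma}

\begin{proof}
The symmetric signature of $S^1$ is the image under assembly of its
fundamental class. Invert $2$ and apply Theorem \ref{thm:LN} and
\eqref{eq:PV}. Up to a unit, $\times S^1$ becomes the inclusion of the second
summand in $KO_{n+2}(A')\hf=KO_{n+2}(A)\hf\oplus KO_{n+1}(A)\hf$.
\end{proof}

\section{Surgery with $C^*$-coefficients}

The classification needs two geometric statements, one for each parity. The
first is proved in Section \ref{sec:proof}.

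\begin{theorem}\label{thm:surgery}
Let $X$ be a connected manifold of odd dimension $m\ge7$, with an epimorphism
$\pi_1(X)\to\Gamma$. Let $f\colon(W,\pa W)\to(X,\pa X)$ be a degree one normal
map such that $\pa f$ is an $A$-equivalence and $\sigma_A(f)=0$. Then $f$ is
normally cobordant, relative to the boundary, to an $A$-equivalence with
connected source.
\end{theorem}

\begin{proposition}\label{prop:realize}
Let $n=2k-1\ge7$ and $\eps=(-1)^k$. Let $f_0\colon M\to V$ be an
$A$-structure.
\begin{enumerate}
\item Let $\theta\in M_r(\ZZ\Gamma)$ be such that $a=\theta+\eps\theta^*$ is
invertible over $A$. There is a normal cobordism $F$ from $f_0$ to an
$A$-structure $f_1$ with $\sigma_A(F)=[a]$. More generally, suppose that $f_0$
is an $R$-equivalence and $a$ is invertible over $R$. Then $f_1$ is an
$R$-equivalence and $\sigma_R(F)$ is the class of $\theta$.
\item Every element of $L_{n+1}(A)$ is of this form.
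\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $f_0$ has degree one, $\pi_1(M)\to\Gamma$ is onto. Lift $\theta$ to
$\ZZ[\pi_1M]$ and apply Wall's construction \cite[Theorem 5.8]{Wall}. That is,
move $r$ trivial framed $(k-1)$-spheres in $M$ by regular homotopies whose
intersections and self-intersections are given by $\theta$. Then attach
$k$-handles to $M\times I$ along the resulting spheres. The construction does
not need the form to be nonsingular; compare \cite[\S1]{CS}.

We obtain a normal cobordism $(W;M,M')\to M\times I$. Its kernel is free of
rank $r$ in degree $k$ and carries the quadratic form $\theta$. The kernel of
$M'\to M$ is, up to a shift, the mapping cone of $a$.

Let $F$ be the composition of this cobordism with $f_0\times I$. The kernel of
a composition is the sum of the kernels, and the kernel of $f_0$ is
contractible over $R$. Hence $f_1=F|_{M'}$ is an $R$-equivalence and
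$\sigma_R(F)$ is as stated.

(2) A class in $L_{n+1}(A)$ is represented by an invertible matrix
$a_0=\theta_0+\eps\theta_0^*$ over $A$. Since $\QQ\Gamma$ is dense in $A$, we
can approximate $\theta_0$ by $\theta/N$, where $\theta\in M_r(\ZZ\Gamma)$ and
$N$ is a positive integer.

Put $a=\theta+\eps\theta^*$ and $c=a_0^{-1}a/N$. Then $c$ is close to $1$ and
$c^*a_0=a_0c$. The binomial series gives a square root $b$ of $c$ with
$b^*a_0=a_0b$. Hence $b^*a_0b=a/N$. As $N$ is a square in $\RR$, the forms $a$
and $a_0$ are isometric over $A$.
\end{proof}

\section{Identifying the two sequences}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $n\ge7$ be odd. Then $s_A\colon\cS_A(V)\to\Salg(V)$ is onto and induces a
bijection
\[
\Sst(V)\cong\Salg(V)/\pa\cT .
\]
With the resulting group structure on $\Sst(V)$, there is a commutative
diagram with exact rows
{\small
\[
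\minCDarrowwidth12pt
\begin{CD}
\cN(V\times I,\pa)@>>>L_{n+1}(A)/\cT@>>>\Sst(V)@>>>\cN(V)@>>>L_n(A)\\
@VVV@VVV@VV{\rho_A}V@VVV@VVV\\
KO_{n+1}(V)\hf@>>>KO_{n+1}(A)\hf@>>>\San(V)\hf@>>>KO_n(V)\hf@>>>KO_n(A)\hf .
\end{CD}
\]}%
After inverting $2$, the map $\rho_A$ is an isomorphism onto the kernel of
$\deg$.

If instead $n\ge6$ is even, then $s_A\colon\cS_A(V)\to\Salg(V)$ is injective.
\end{theorem}

\begin{proof}
Let $n\ge7$ be odd.

\emph{Surjectivity.} Let $\xi\in\Salg(V)$. The normal invariant $\eta(\xi)$
has vanishing obstruction in $L_n(A)$. By Theorem \ref{thm:surgery} it is
represented by an $A$-structure $f_0$. By exactness, $\xi-s_A(f_0)=\pa x$ for
some $x\in L_{n+1}(A)$. Proposition \ref{prop:realize} gives a normal
cobordism from $f_0$ to an $A$-structure $f_1$ with obstruction $x$. Then
$s_A(f_1)=\xi$ by Lemma \ref{lem:formal}.

\emph{A difference in $\pa\cT$ implies stable equivalence.} Suppose that
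$s_A(f_1)-s_A(f_0)=\pa x$ with $x\in\cT$. The normal invariants agree, so
there is a normal cobordism $F$ from $f_0$ to $f_1$. By Lemma
\ref{lem:formal}(2) and \eqref{eq:alg}, the class $\sigma_A(F)-x$ lies in the
image of $\alpha_A$. By Lemma \ref{lem:formal}(1) we may choose $F$ with
$\sigma_A(F)=x$.

Now $F\times S^1$ has odd dimension $n+2$ and obstruction $x\times S^1=0$.
Theorem \ref{thm:surgery}, for the group $\Gamma\times\ZZ$, turns it into an
$A'$-$h$-cobordism from $f_0\times S^1$ to $f_1\times S^1$.

\emph{Stable equivalence implies a difference in $\pa\cT$.} Let $G$ be an
$A'$-$h$-cobordism from $f_0\times S^1$ to $f_1\times S^1$. Make $G$
transverse to $V\times\{\mathrm{pt}\}\times I$, relative to the boundary. The
preimage is a normal cobordism $F$ from $f_0$ to $f_1$. We have
\[
H_{n+2}(V\times S^1;\Lc)=\bigl(H_{n+1}(V;\Lc)\times[S^1]\bigr)\oplus H_{n+2}(V;\Lc).
\]
Apply Lemma \ref{lem:formal}(1) to the cobordisms $G$ and $F\times S^1$. We
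get $y\in H_{n+1}(V;\Lc)$ and $z\in H_{n+2}(V;\Lc)$ such that
\begin{equation}\label{eq:split}
0=\sigma_{A'}(G)=\bigl(\sigma_A(F)+\alpha_A(y)\bigr)\times S^1+i_*\alpha_A(z),
\end{equation}
where $i\colon A\to A'$ is the inclusion.

The trivial character of $\ZZ$ gives a retraction $A'\to A$. It annihilates
every product with $S^1$, because the circle bounds. Applying it to
\eqref{eq:split} gives $\alpha_A(z)=0$. So $x=\sigma_A(F)+\alpha_A(y)$ lies in
$\cT$, and $s_A(f_1)-s_A(f_0)=\pa x$.

\emph{The diagram.} The bijection is now established. The top row is
\eqref{eq:alg} with $\cT$ and $\pa\cT$ divided out, so it is exact. By Lemma
\ref{lem:T} these two subgroups vanish after inverting $2$. Commutativity
follows from Theorem \ref{thm:LN}, and the assertion about $\rho_A$ is Lemma
\ref{lem:deg}.

\emph{Even dimensions.} Let $n\ge6$ be even and $s_A(f_0)=s_A(f_1)$. As above,
there is a normal cobordism $F$ from $f_0$ to $f_1$ with $\sigma_A(F)=0$. It
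has odd dimension, so Theorem \ref{thm:surgery} applies to $F$ itself.
\end{proof}

\begin{remark}\label{rem:kernel}
On homotopy equivalences, $\rho_A$ is a homomorphism $\cS(V)\to\San(V)\hf$ and
part of a map from \eqref{eq:wall} to \eqref{eq:HR}$\hf$. Its kernel is
determined by the other vertical maps. Indeed, $\cN(V)\hf\to KO_n(V)\hf$ is
injective. So a class lies in the kernel if and only if some $2^c$-fold
multiple comes from an element of $L_{n+1}(\ZZ\pi)$ whose signature lies in
the image of $KO_{n+1}(V)\hf$. Theorem \ref{thm:main} therefore describes the
kernel of every additive higher rho invariant which is compatible with these
maps.
\end{remark}

\subsection{The Baum--Connes conjecture as a rigidity statement}

\begin{theorem}\label{thm:borel}
Let $V$ be aspherical, of any dimension $n$, and let $\Gamma=\pi_1(V)$. Let
$j\ge4$ be such that $n+j\ge7$ is odd. Put $A_j=A\otimes C^*(\ZZ^j;\RR)$. The
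following are equivalent.
\begin{enumerate}
\item The complex assembly map $K_*(B\Gamma)\to K_*(A\otimes\CC)$ is an
isomorphism after inverting $2$.
\item Every element of $\cS^{\mathrm{st}}_{A_j}(V\times T^j)$ is annihilated
by a power of $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be the fibre of $V_+\wedge KO\hf\to KO(A)\hf$. Its homotopy groups
are $4$-periodic. After inverting $2$, complex $K$-theory splits naturally as
$KO\vee\Sigma^2KO$. Hence (1) holds if and only if $\Phi$ is contractible.

By \eqref{eq:PV}, the corresponding fibre for $V\times T^j$ is
$\Phi\wedge T^j_+$. By Theorem \ref{thm:main}, condition (2) says that $\deg$
is injective on $\pi_{n+j}(\Phi\wedge T^j_+)$. So (1) implies (2).

Conversely, $\pi_{n+j}(\Phi\wedge T^{j-1}_+)$ is a direct summand of this
group. The map $\deg$ vanishes on it, since there it factors through
$H_{n+j}(V\times T^{j-1};\ZZ\hf)=0$. So (2) forces the summand to vanish. It
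contains $\pi_{n+j-i}(\Phi)$ for $0\le i\le3$. By periodicity, $\Phi$ is
contractible.
\end{proof}

\begin{example}
If $V$ is real hyperbolic, then (2) holds for both completions by \cite{HK}.

If $V$ is quaternionic hyperbolic of dimension at least $8$, then (2) holds
for the reduced completion by \cite{MY}, but fails for the maximal one.
Indeed, the canonical trace and the trivial representation agree on the image
of assembly \cite{Atiyah}. On the Kazhdan projection they take the values $0$
and $1$. So $V\times T^j$ admits a structure of infinite order which induces
an isomorphism on homology with all unitary local systems.
\end{example}

\section{The circle is needed}

\begin{theorem}\label{thm:unstable}
Let $n\ge7$ and $n\equiv3\pmod4$. Suppose that $\Gamma$ is sofic and has a
representation $u\colon\Gamma\to U(p,q)$, with $p\neq q$, such that:
\begin{enumerate}
\item $u$ is irreducible on $\CC^{p+q}$;
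\item for some $w\in\Gamma$, the matrix $u(w)$ has a simple eigenvalue $\mu$,
with $|\mu|>1$, whose modulus exceeds that of all other eigenvalues.
\end{enumerate}
Then every fibre of $s_A\colon\cS_A(V)\to\Salg(V)$ is infinite. Hence so is
every fibre of $\cS_A(V)\to\Sst(V)$.
\end{theorem}

This contains Theorem \ref{thm:C}. For lattices in $SO(m,1)$, $m\ge2$, and for
Schottky groups in $SO(2,1)$, take the standard representation. For
$SL_m(\ZZ)$ take the complexified adjoint representation; the Killing form has
signature $m-1$. All these groups are residually finite, hence sofic.

\subsection{Twisted $L^2$-signatures}

Put $d=p+q$ and $J=\diag(1_p,-1_q)$. Let $\lambda$ be the regular
representation of $\Gamma$. Let $\cU\Gamma$ be the algebra of operators
affiliated to the group von Neumann algebra; see \cite[Chapter 8]{Lueck}. Give
$B=M_d(\cU\Gamma)$ the involution $x^\sharp=Jx^*J$. Then
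\[
\varphi\colon\CC\Gamma\to B,\qquad\varphi(g)=u(g)\otimes\lambda(g),
\]
is a homomorphism of rings with involution.

If $x\in M_r(B)$ is $\sharp$-hermitian, then $Jx$ is self-adjoint. Let
$\sg(x)$ be the von Neumann dimension of its positive spectral subspace minus
that of its negative one. We use the unnormalised matrix trace, so
$\sg(1_r)=r(p-q)$. By Sylvester's law for finite von Neumann algebras, $\sg$
is invariant under congruence. It vanishes on hyperbolic forms. So it defines
a homomorphism $\sg\colon L_{n+1}(B)\to\RR$.

We use the theorem of Boschheidgen and Jaikin-Zapirain \cite{BJ}. For a sofic
group $\Gamma$, any representation $u$ of dimension $d$, and any matrix $x$
over $\CC\Gamma$, the von Neumann ranks satisfy
\begin{equation}\label{eq:BJ}
\rk\varphi(x)=d\cdot\rk x .
\end{equation}

\begin{lemma}\label{lem:AB}
Every $A$-equivalence is a $B$-equivalence. If a square matrix $x$ over
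$\RR\Gamma$ is invertible over $A$, then $\varphi(x)$ has trivial kernel and
is invertible over $B$.
\end{lemma}

\begin{proof}
A finite free complex which is contractible over $A$ has vanishing $L^2$-Betti
numbers. By \eqref{eq:BJ}, its homology with coefficients in $B$ has dimension
zero. As $\cU\Gamma$ is von Neumann regular, this homology is finitely
generated projective over $\cU\Gamma$. So it vanishes. The second assertion is
the case of a complex of length one.
\end{proof}

The next proof uses the acyclic group argument which Chatterji and Mislin
\cite{CM} gave for Atiyah's $L^2$-index theorem.

\begin{lemma}\label{lem:integer}
The homomorphism $\sg\circ\,\alpha_B\colon H_{n+1}(V;\Lc)\to\RR$ takes integer
values.
\end{lemma}

\begin{proof}
Embed $\Gamma$ in an acyclic group $\Gamma^a$ \cite{BDH}. The inclusion of $B$
in $B^a=M_d(\cU\Gamma^a)$ preserves $\sg$. Map $\ZZ[\Gamma\times\Gamma^a]$ to
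$B^a$ by $(g,h)\mapsto u(g)\otimes\lambda(h)$.

The projection $\Gamma\times\Gamma^a\to\Gamma$ is a homology isomorphism. So
its sections $g\mapsto(g,g)$ and $g\mapsto(g,1)$ induce the same map on
$H_*(-;\Lc)$. By naturality of assembly, we may compute $\sg\circ\,\alpha_B$
with the second section. That computation takes place in
$M_d(\CC)\subset B^a$, where signatures are integers.
\end{proof}

\subsection{A path of positive forms}

\begin{lemma}\label{lem:b}
There is $b\in\QQ\Gamma$ with $\|b\|_{\ell^1}\le1$ such that $\varphi(b)$ has a
bounded inverse of norm less than $\frac12$.
\end{lemma}

\begin{proof}
The matrices $\mu^{-l}u(w)^l$ converge, as $l\to\infty$, to a rank one
operator $T=v\otimes\xi$. By irreducibility we can choose
$\gamma_i,\gamma_i'\in\Gamma$, $1\le i\le d$, such that the vectors
$u(\gamma_i)v$ form a basis and so do the functionals $\xi\circ u(\gamma_i')$.
Thus there are $Y,Y'\in GL_d(\CC)$ with
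\[
u(\gamma_i)\,T\,u(\gamma_i')=YE_{ii}Y'\qquad(1\le i\le d),
\]
where the $E_{ii}$ are the diagonal matrix units.

Put $g_i=\gamma_iw^l\gamma_i'$ and $b=\frac1d\sum_ig_i$. Then
\[
d\,\mu^{-l}\varphi(b)=Y\,\diag\bigl(\lambda(g_1),\dots,\lambda(g_d)\bigr)\,Y'+o(1)
\]
in operator norm. The first term on the right has an inverse of norm at most
$\|Y^{-1}\|\,\|Y'^{-1}\|$, whatever $l$ is. Hence
$\|\varphi(b)^{-1}\|=O(|\mu|^{-l})$, and any large $l$ will do.
\end{proof}

For $t\in[0,1]$ put
\[
a_t=\begin{pmatrix}2&tb\\ tb^*&2\end{pmatrix}\in M_2(\RR\Gamma).
\]
Since $\|b\|_{\ell^1}\le1$, this matrix is positive and invertible over $A$.
So all the $a_t$ are isometric over $A$ to the identity matrix $1_2$.

\begin{lemma}\label{lem:path}
The function $t\mapsto\sg\varphi(a_t)$ is continuous. It takes the value
$2(p-q)$ at $t=0$ and the value $0$ at $t=1$.
\end{lemma}

\begin{proof}
The self-adjoint operators
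\[
J\varphi(a_t)=\begin{pmatrix}2J&0\\0&2J\end{pmatrix}+tD,\qquad
D=\begin{pmatrix}0&J\varphi(b)\\ \varphi(b)^*J&0\end{pmatrix},
\]
depend on $t$ continuously in norm. So their spectral measures with respect to
the trace depend weakly continuously on $t$. By Lemma \ref{lem:AB}, none of
these measures has an atom at $0$. Hence the integral of the sign function is
continuous in $t$.

The value at $t=0$ is clear. For $t=1$, note that $\|D^{-1}\|<\frac12$, while
the diagonal term has norm $2$. The straight path from $J\varphi(a_1)$ to $D$
therefore consists of invertible operators, and the signature is constant
along it. Finally $D$ is unitarily conjugate to $-D$, so its signature is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Let $\xi\in\Salg(V)$. By Theorem \ref{thm:main} there is an $A$-structure $f$
with $s_A(f)=\xi-\pa[1_2]$.

For rational $t\in[0,1]$, a positive multiple of $a_t$ has the form
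$\theta+\theta^*$ with $\theta\in M_2(\ZZ\Gamma)$. Proposition
\ref{prop:realize} and Lemma \ref{lem:AB} give a normal cobordism $F_t$ from
$f$ to an $A$-structure $f_t$, with
\[
\sigma_A(F_t)=[1_2],\qquad\sg\sigma_B(F_t)=\sg\varphi(a_t).
\]
In particular $s_A(f_t)=\xi$ for all these $t$.

Suppose that $Z$ is an $A$-$h$-cobordism from $f_t$ to $f_{t'}$. By Lemma
\ref{lem:AB} it is a $B$-equivalence, so $\sigma_B(Z)=0$. Glue $F_t$, $Z$ and
the reverse of $F_{t'}$ to get a normal cobordism from $f$ to itself. By Lemma
\ref{lem:formal}(1), its obstruction lies in the image of $\alpha_B$. Lemma
\ref{lem:integer} now gives
\[
\sg\varphi(a_t)-\sg\varphi(a_{t'})\in\ZZ .
\]
By Lemma \ref{lem:path} and the hypothesis $p\ne q$, the values at rational
$t$ are dense in an interval of positive length. So they have infinitely many
residues modulo $\ZZ$. Hence the $f_t$ represent infinitely many elements of
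$\cS_A(V)$.
\end{proof}

\section{Proof of the surgery theorem}\label{sec:proof}

We prove Theorem \ref{thm:surgery}. Write $m=2k+1$, so that $k\ge3$, and put
$\eps=(-1)^k$. We first split the problem along a hypersurface, following
\cite[\S6]{Wall}. The vanishing of the obstruction then gives a Lagrangian
over $A$ which satisfies an open condition. We approximate it by integral
classes and do surgery on these.

\subsection{Reduction to a hypersurface}

Choose a handlebody $X_1$ in the interior of $X$, made of one $0$-handle and
some $1$-handles, whose free fundamental group $\Pi$ maps onto $\pi_1(X)$. Let
$S=\pa X_1$ and let $X_0$ be the closure of $X\setminus X_1$. Then
$\pi_1(S)=\Pi$ and $\pi_1(X_0)=\pi_1(X)$.

Make $f$ transverse to $S$. As $G/\mathrm{Top}$ is simply connected, the part
of $f$ over $X_1$ is normally cobordant to the identity, as a map of pairs.
Glue such a cobordism to $W\times I$. We may thus assume that
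$W=X_1\cup_SW_1$, where $f$ is the identity on $X_1$ and maps $W_1$ to $X_0$.
By surgery below the middle dimension in the interior of $W_1$, we make
$W_1\to X_0$ $k$-connected.

The module $K_k(W_1;\ZZ[\pi_1X])$ is finitely generated. Represent generators
by $r$ disjoint framed embeddings of $S^k\times D^{k+1}$, with null-homotopies
in $X_0$ and with the framings determined by the normal data. Join them to
$X_1$ by tubes. This gives
\[
U=X_1\ \natural\ r(S^k\times D^{k+1}),\qquad
\Sigma=\pa U=S\ \#\ r(S^k\times S^k).
\]
Let $W_0$ be the closure of $W\setminus U$. Use the null-homotopies to deform
$f$ so that it maps $U\setminus X_1$ into small discs in $S$. Then $f$ is a
degree one normal map of triads
\[
(W;U,W_0)\to(X;X_1,X_0).
\]
The kernel $K_k(\Sigma;\ZZ\Pi)$ is the hyperbolic $\eps$-quadratic form. It
has a basis $e_i=[S^k\times\mathrm{pt}]$, $e_i'=[\mathrm{pt}\times S^k]$, for
$1\le i\le r$. The intersection form satisfies $e_i\cdot e_j'=\delta_{ij}$.
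Intersections and self-intersections vanish on the span of the $e_i$ and on
the span of the $e_i'$.

\subsection{The formation over $A$}

From now on $K_*$ denotes kernels with coefficients in $A$. Put
$H=K_k(\Sigma)$, and let $P=K_{k+1}(U,\Sigma)\subset H$ be the span of the
$e_i'$. Then $K_*(U)$ is $H/P$, concentrated in degree $k$.

We have $K_j(W)=0$ for $j<k$. Since $K_*(\pa W)=0$, Poincar\'e duality gives
$K^j(W)=0$ for $j>k+1$. The map $K_k(U)\to K_k(W)$ is onto. So the finite free
complex which computes $K_*(W,U)=K_*(W_0,\Sigma)$ has no homology below degree
$k+1$ and no cohomology above it. It is therefore chain equivalent to a stably
free module $Q$ in degree $k+1$.

Duality for $W_0$, again with $K_*(\pa W)=0$, shows that $K_*(W_0)$ is $Q^*$,
concentrated in degree $k$. The sequence of the pair $(W_0,\Sigma)$ becomes
\[
0\to Q\to H\to Q^*\to0 .
\]
Thus $Q$ is a Lagrangian of $H$, and $K_k(W_0)=H/Q$.

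Adding a trivially embedded sphere to our list adds a trivial formation of
rank one to $(H;P,Q)$. We may therefore assume that $Q$ is free, and we may
add further trivial formations at will.

The quadratic kernel of $f$ is the union of the kernels of $U$ and $W_0$ along
that of $\Sigma$. Over $A$, these are the null-cobordisms $H\to H/P$ and
$H\to H/Q$ of the form $H$. Hence $\sigma_A(f)$ is, up to sign, the class of
the formation $(H;P,Q)$.

A formation represents zero if and only if it is stably isomorphic to the
boundary of a form \cite[Part I, \S5]{Ran80}. In a boundary formation the two
Lagrangians have a common Lagrangian complement. The same is true in a trivial
formation of even rank, where one can take the graph of a hyperbolic form.
Since $\sigma_A(f)=0$, we may assume after stabilisation that \emph{$P$ and
$Q$ have a common Lagrangian complement}.

\subsection{Approximation by integral classes}

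As $\frac12\in A$, every Lagrangian complement of $P$ is spanned by vectors
\[
y_i(\theta)=e_i+\sum_je_j'\,(\theta-\eps\theta^*)_{ji}\qquad(1\le i\le r)
\]
for some $\theta\in M_r(A)$. It is complementary to $Q$ exactly when the
$y_i(\theta)$ give a basis of $H/Q$. This is the invertibility of a matrix
over $A$ which depends continuously on $\theta$. So the set of such $\theta$
is open, and we have just seen that it is not empty.

The image of $\QQ\Pi$ is dense in $A$. Hence this set contains the image of
$\theta'/N$ for some $\theta'\in M_r(\ZZ\Pi)$ and some positive integer $N$.
Put $\beta=\theta'-\eps\theta'^*$ and
\[
x_i=Ne_i+\sum_je_j'\,\beta_{ji}\in K_k(\Sigma;\ZZ\Pi).
\]
Over $A$, the $x_i$ give a basis of both $H/P$ and $H/Q$. Their intersection
numbers are
\[
x_i\cdot x_j=N(\beta+\eps\beta^*)_{ij}=0 .
\]
The self-intersection of $x_i$ is the class of
$N\beta_{ii}=N(\theta'_{ii}-\eps\overline{\theta'_{ii}})$ in
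$\ZZ\Pi/\{c-\eps\bar c\}$, which is also zero.

\subsection{The surgery}

Since $\dim\Sigma=2k\ge6$, the Whitney trick represents the $x_i$ by disjoint
framed embeddings of $S^k\times D^k$ in $\Sigma$, suitable for surgery on
$\Sigma\to S$ \cite[\S5]{Wall}. Let $Z\to S\times I$ be the trace of these
surgeries, a normal cobordism from $\Sigma$ to a manifold $\Sigma'$.

Thicken the same spheres in the direction normal to $\Sigma$ and do surgery on
them in $W$. This replaces a bicollar of $\Sigma$ by the double of $Z$ along
$\Sigma'$. The result is connected, and it is normally cobordant to $f$
relative to the boundary. It has the form
\[
W'=(W_0\cup_\Sigma Z)\ \cup_{\Sigma'}\ (Z\cup_\Sigma U).
\]
The kernel $K_*(Z,\Sigma)$ is $A^r$ in degree $k+1$, and the boundary map
sends its basis to the $x_i$. These form a basis of $K_k(W_0)=H/Q$ and of
$K_k(U)=H/P$. Hence
\[
K_*(W_0\cup Z)=0\qquad\text{and}\qquad K_*(Z\cup U)=0 .
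\]
The manifold $Z\cup U$ has boundary $\Sigma'$, so Poincar\'e duality gives
$K_*(\Sigma')=0$. By the Mayer--Vietoris sequence, $K_*(W')=0$. Thus $W'\to X$
is an $A$-equivalence, and Theorem \ref{thm:surgery} is proved.\qed

\end{document}
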